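# Invariant jets of orders four and five on surfaces, without Gröbner bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs, by hand, of Merker's theorems on the Demailly–Semple algebra in dimension two. In order four we obtain the bi-invariants, the nine generators, the nine syzygies, the Euler characteristic, and differential equations for entire curves on surfaces of degree at least 9. In order five we construct the seventeen fundamental bi-invariants from one $2\times2$ matrix. An involution then reduces their completeness to one inequality between degrees. It follows that the full algebra of order five has exactly 40 minimal generators.

## 1. Results

Let $f=(x,y)$ be a germ of a curve in $\mathbb C^2$, and let $R_k=\mathbb C[x',y',\dots,x^{(k)},y^{(k)}]$, where a $j$-th derivative has weight $j$. Let $E_{k,m}$ be the space of $F\in R_k$ satisfying
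$$F(j^k(f\circ\phi))=\phi'(0)^mF(j^kf)$$
for all reparametrizations $\phi$ of $(\mathbb C,0)$. The *Demailly–Semple algebra* $E_k=\bigoplus_mE_{k,m}$ carries an action of $GL_2$. Its subalgebra $B_k$ of *bi-invariants* consists of the elements fixed by the shears $y\mapsto y+cx$. We write $\Gamma^{(l_1,l_2)}=\mathrm{Sym}^{l_1-l_2}\otimes\det^{l_2}$.

Put $\Delta_{ij}=\det(f^{(i)},f^{(j)})$ and
$$t=x',\quad s=-x'',\quad W=\Delta_{12},\quad u=\Delta_{13},\quad z=\Delta_{14}+4\Delta_{23},\quad M=3Wz-5u^2 .$$
Let $G$ be the matrix with columns $f',f''$, and set
$$v=G\begin{pmatrix}1\\0\end{pmatrix},\qquad \Lambda=G\begin{pmatrix}u\\-3W\end{pmatrix},\qquad Q=G\begin{pmatrix}z&-5u\\-5u&15W\end{pmatrix}G^{\top}.$$
In the notation of [M1], $v_i,W,\Lambda_i,Q_{ij},M$ are $f_i',\Lambda^3,\Lambda^5_i,\Lambda^7_{i,j},M^8$.

**Theorem A (order four).**

1. $B_4$ is generated by $t,W,\Lambda_1,Q_{11},M$, with the single relation $t^2M=3WQ_{11}-5\Lambda_1^2$. The monomials $t^\alpha W^\beta\Lambda_1^\varepsilon Q_{11}^\gamma M^\delta$ with $\varepsilon\le1$ form a basis, and
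$$E_{4,m}\cong\bigoplus_{\substack{\alpha+3\beta+5\varepsilon+7\gamma+8\delta=m\\ \varepsilon\le 1}}\Gamma^{(\alpha+\beta+2\varepsilon+3\gamma+2\delta,\ \beta+\varepsilon+\gamma+2\delta)}.\tag{1}$$

2. $E_4$ is generated by the nine polynomials $v_i,W,\Lambda_i,Q_{ij},M$. With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, their ideal of relations is generated by the nine equations
$$\Lambda^\top Jv=3W^2,\quad QJv=5W\Lambda,\quad QJ\Lambda=-WMv,\quad \det Q=5W^2M,\tag{2}$$
$$5\Lambda\Lambda^\top=3WQ-Mvv^\top.\tag{3}$$

3. On a smooth projective surface $Y$,
$$\chi(Y,E_{4,m}T_Y^*)=\frac{1797c_1^2-848c_2}{36\,879\,360}\,m^6+O(m^5).$$
If $Y\subset\mathbb P^3$ has degree $d\ge9$ and $A$ is an ample line bundle, then $E_{4,m}T_Y^*\otimes A^{-1}$ has nonzero sections for all large $m$. Every entire curve in $Y$ satisfies the corresponding differential equations.

For order five, define
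$$a_0=W,\qquad a_{i+1}=s\,a_i+\frac{t\,a_i'}{2i+3}\quad(i=0,1,2),\tag{4}$$
where the prime is total differentiation. Put
$$M_0=\frac{a_0a_2-a_1^2}{t^2},\qquad M_1=\frac{a_0a_3-a_1a_2}{t^2},\qquad M_2=\frac{a_1a_3-a_2^2}{t^2},$$
$$T=\frac1t\begin{pmatrix}7M_1&-8M_0\\8M_2&-M_1\end{pmatrix},\qquad Z=t\det T=\frac{64M_0M_2-7M_1^2}{t}.$$
For $b=(b_0,\dots,b_3)$, let $H(b)=\left(\begin{smallmatrix}b_0&b_1&b_2\\b_1&b_2&b_3\end{smallmatrix}\right)$. We check in §5.1 that there are sequences $N,X$ with
$$H(N)=T\,H(a),\qquad H(X)=T^2H(a).$$

**Theorem B (order five).** The seventeen elements
$$t,\quad a_0,\dots,a_3,\quad M_0,M_1,M_2,\quad N_0,\dots,N_3,\quad X_0,\dots,X_3,\quad Z$$
form a minimal generating set of $B_5$. The algebra $B_5$ has an involution
$$t\leftrightarrow Z,\qquad a_i\leftrightarrow X_{3-i},\qquad M_i\leftrightarrow M_{2-i},\qquad N_i\leftrightarrow N_{3-i}.$$
The $GL_2$-modules generated by these seventeen elements give a minimal generating set of $E_5$, with 40 elements.

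### Previous work

Theorem A is the principal result of Merker [M1], who credits the nine generators to unpublished work of Demailly. There, part 1 rests on two lemmas about polynomial identities on $\{t=0\}$. The completeness of the nine syzygies comes from Maple, and the Euler characteristic from four triple integrals.

In order five, [M1] constructs eleven bi-invariants by brackets, finds that at least five more are needed, and asks whether infinitely many are. Merker settled this in [M2]. His Gröbner basis algorithm ends with 17 bi-invariants and 105 syzygies, and gives 56 generators of $E_5$. I know of no simpler proof of these explicit results. For a geometric approach in general order, see Bérczi and Kirwan [BK].

### What is new

* In order four, standard monomials of the same multidegree have distinct vanishing orders along $t=0$. This replaces both lemmas. A dimension count replaces the machine computation of the syzygies, and one summation formula gives the Euler characteristic.
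* In order five, the matrix $T$ and the involution replace the algorithm. No ideal of relations has to be found, and no generator of order five is expanded in jet coordinates.
* The involution, the minimal number 40, and the recursion for Schur multiplicities in §5.6 appear to be new.

I keep two earlier ideas: reparametrizing by $x$, which [M1] takes from Rousseau [R], and Merker's reduction of bi-invariants modulo $t$. The minors of $H(a)$ are the classical Hessian coefficients of a binary cubic.

The algebraic proofs use only unique factorization and highest weight theory for $GL_2$. Part 3 of Theorem A also uses Riemann–Roch and two standard vanishing theorems, stated in §4. I do not rederive the 105 syzygies of [M2].

## 2. Graph coordinates

Let $\operatorname{ord}$ be the order of vanishing along $t=0$ of a rational function of the jet variables. Write $F\equiv F_1$ when $\operatorname{ord}(F-F_1)>0$. By (4),
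$$a_i\equiv Ws^i,\qquad W\equiv sy',\qquad\text{so }\operatorname{ord}a_i=0.\tag{5}$$

For $F$ of weight $m$ put $\partial F=tF'+msF$. This defines a derivation with $\partial t=0$ and $\partial a_i=(2i+3)a_{i+1}$. Since $\frac{d}{dx}(F/t^m)=\partial F/t^{m+2}$ and $d^2y/dx^2=W/t^3$, we have
$$\frac{d^{i+2}y}{dx^{i+2}}=(2i+1)!!\;\frac{a_i}{t^{2i+3}}.\tag{6}$$
The left side is unchanged by reparametrizations and shears, so the $a_i$ are bi-invariants. The elements $t,a_0,\dots,a_3$ are algebraically independent, since $a_i$ is the first to involve $y^{(i+2)}$. For $k=4,5$ put $L_k=\mathbb C[t^{\pm1},a_0,\dots,a_{k-2}]$.

**Lemma 1.** $B_k=\{F\in L_k:\operatorname{ord}F\ge0\}$.

*Proof.* Let $F\in B_k$ have weight $m$. At a jet with $t\ne0$, reparametrize by $x$ and shear so that $dy/dx=0$. This gives
$$F=t^mF\Big(1,0;\ 0,\frac{d^2y}{dx^2};\ \dots;\ 0,\frac{d^ky}{dx^k}\Big),$$
which lies in $L_k$ by (6). Conversely, every element of $L_k$ has the required invariance and lies in $R_k[1/t]$. It is a polynomial exactly when its order is nonnegative. ∎

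The algebras $E_k$ and $B_k$ are graded by the weight $m$ and the degrees $l_1,l_2$ in the derivatives of $x$ and of $y$. For a monomial $t^\alpha\prod a_i^{n_i}$ put
$$n=\sum n_i,\qquad e=\alpha+n,\qquad w=\sum i\,n_i .$$
Then
$$m=e+2n+2w,\qquad l_1=e+w,\qquad l_2=n.\tag{7}$$
So the *tridegree* $(e,n,w)$ defines the same grading. "Homogeneous" always refers to this grading.

By highest weight theory, a nonzero homogeneous bi-invariant generates an irreducible module $\Gamma^{(l_1,l_2)}$, of dimension $l_1-l_2+1$. A homogeneous basis of $B_k$ gives a direct decomposition of $E_k$ into such modules. In particular, a $GL_2$-stable subalgebra of $E_k$ containing $B_k$ equals $E_k$.

## 3. Order four

### Proof of Theorem A(1)

We have $W'=u$ and $u'=\Delta_{14}+\Delta_{23}$. Cramer's rule gives $Wx'''=-su-t\Delta_{23}$. Substituting these in (4) yields
$$3a_1=tu+3sW=\Lambda_1,\qquad 15a_2=t^2z+10tsu+15s^2W=Q_{11}.$$
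Hence
$$45(a_0a_2-a_1^2)=t^2M.\tag{8}$$
Modulo $t$, the coefficient of $x^{(4)}$ in $M$ is $-3Wy'\not\equiv0$. So $\operatorname{ord}M=0$.

Use (8) to eliminate the product $a_0a_2$. Then $L_4$ is spanned by the monomials
$$t^\alpha a_0^\beta a_1^\varepsilon a_2^\gamma M^\delta,\qquad \alpha\in\mathbb Z,\quad\beta,\varepsilon,\gamma,\delta\ge0,\quad \beta\gamma=0.\tag{9}$$
Such a monomial has order $\alpha$. It is determined by its order and its tridegree, because
$$\gamma-\beta=w-n,\qquad 2\delta=n-e+\alpha,\qquad\varepsilon=e-\alpha-\beta-\gamma .$$
So the terms of a homogeneous linear combination have distinct orders. If the combination is nontrivial, it is therefore nonzero, and its order is the least $\alpha$ that occurs. By Lemma 1, the monomials (9) with $\alpha\ge0$ form a basis of $B_4$.

The same monomials span the abstract algebra on five generators with the relation (8). That algebra is therefore $B_4$. Up to a constant, the relation is monic of degree two in $a_1$, so the monomials with $\varepsilon\le1$ (and $\beta,\gamma$ unrestricted) also form a basis. Formula (1) follows from (7). ∎

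### Proof of Theorem A(2)

An element of $GL_2$ multiplies $G$ on the left and multiplies $W,u,z$ by its determinant. So the entries of $v,W,\Lambda,Q,M$ span the modules generated by $t,W,\Lambda_1,Q_{11},M$. By the end of §2, they generate $E_4$.

Equations (2) and (3) follow by multiplying the $2\times2$ matrices in the definitions, using $\det G=W$ and $G^\top JG=WJ$. For example,
$$QJ\Lambda=WG\begin{pmatrix}z&-5u\\-5u&15W\end{pmatrix}\begin{pmatrix}-3W\\-u\end{pmatrix}=-WMv .$$

Let $\widetilde E$ be the abstract algebra on nine generators with these relations. It is graded by weight and maps onto $E_4$. A monomial of type $v^\alpha W^\beta\Lambda^\varepsilon Q^\gamma M^\delta$ carries $r=\alpha+\varepsilon+2\gamma$ indices, each equal to 1 or 2.

Relations (3) reduce us to $\varepsilon\le1$ without changing $r$. The left sides of (2) are, up to sign, the six $2\times2$ minors of
$$\begin{pmatrix}v_1&\Lambda_1&Q_{11}&Q_{12}\\v_2&\Lambda_2&Q_{12}&Q_{22}\end{pmatrix}.$$
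So (2) lets us exchange any two indices of a monomial, modulo monomials with fewer indices.

By induction on $r$, the space $\widetilde E_m$ is spanned by $r+1$ monomials for each type of weight $m$ with $\varepsilon\le1$, one for each possible number of indices equal to 2. But $r+1$ is the dimension of the corresponding summand of (1). Hence $\dim\widetilde E_m\le\dim E_{4,m}$, and the surjection is an isomorphism. ∎

## 4. Proof of Theorem A(3)

A change of coordinates on $Y$ acts on a homogeneous jet polynomial through its Jacobian matrix, up to terms of higher degree $l_1+l_2$. So $E_{4,m}T_Y^*$ has a filtration whose quotients are the bundles $\Gamma^{(l_1,l_2)}T_Y^*$ listed in (1). For a fixed line bundle $A$, Riemann–Roch gives
$$\chi\big(\Gamma^{(l_1,l_2)}T_Y^*\otimes A^{-1}\big)=c_1^2\,\frac{l_1^3-l_2^3}{6}-c_2\,\frac{(l_1-l_2)^3}{6}+O(m^2).$$
There are $O(m^3)$ summands. The families $\varepsilon=0$ and $\varepsilon=1$ contribute equally, up to $O(m^5)$.

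Let $h_3$ be the complete symmetric polynomial of degree three. For constants $\lambda_1,\dots,\lambda_4$,
$$\sum_{\alpha+3\beta+7\gamma+8\delta=m}\frac{(\lambda_1\alpha+3\lambda_2\beta+7\lambda_3\gamma+8\lambda_4\delta)^3}{6}=\frac{h_3(\lambda)\,m^6}{6!\cdot3\cdot7\cdot8}+O(m^5).$$
To see this, put $\xi=(\alpha,3\beta,7\gamma,8\delta)$ and compare the sum with an integral over the simplex $\sum\xi_i=m$. By Dirichlet's formula, each $\prod\xi_i^{k_i}/k_i!$ with $\sum k_i=3$ has integral $m^6/6!$ against $d\xi_2\,d\xi_3\,d\xi_4$.

Applying this to $l_1$, $l_2$ and $l_1-l_2$, we need the values
$$h_3\big(1,\tfrac13,\tfrac37,\tfrac14\big)-h_3\big(0,\tfrac13,\tfrac17,\tfrac14\big)=\frac97\cdot\frac{37}{144}+\frac{78}{49}\cdot\frac7{12}+\frac{579}{343}=\frac{9\cdot1797}{5488},$$
$$h_3\big(1,0,\tfrac27,0\big)=\frac{477}{343}=\frac{9\cdot848}{5488}.$$
Multiplying by $2/(720\cdot168)$ gives the stated Euler characteristic, with or without the twist by $A^{-1}$.

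For $Y\subset\mathbb P^3$ we have $c_1^2=d(d-4)^2$ and $c_2=d(d^2-4d+6)$. Therefore
$$1797c_1^2-848c_2=d\,\big(949(d-9)^2+6098(d-9)+1677\big)>0\qquad(d\ge9).$$
We now use two standard theorems, both found in [D].

* *Bogomolov's vanishing theorem.* If $Y$ is a smooth projective surface with $K_Y$ ample, then $H^0(Y,\mathrm{Sym}^pT_Y\otimes K_Y^{q})=0$ for $p>2q$.
* *The fundamental vanishing theorem* (Green–Griffiths, Demailly, Siu–Yeung). If $A$ is ample, every global section of $E_{k,m}T_Y^*\otimes A^{-1}$ vanishes on the jets of every entire curve.

Fix $q$ such that $K_Y^q\otimes A^{-1}$ has a nonzero section. By Serre duality, the dual of $H^2(\Gamma^{(l_1,l_2)}T_Y^*\otimes A^{-1})$ embeds in $H^0(\mathrm{Sym}^{l_1-l_2}T_Y\otimes K_Y^{1+q-l_2})$. This vanishes when $l_1+l_2>2q+2$.

Every summand of (1) has $l_1\ge m/4$. So $H^2(E_{4,m}T_Y^*\otimes A^{-1})=0$ for large $m$, and $h^0\ge\chi>0$. The fundamental vanishing theorem gives the last assertion. ∎

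## 5. Order five

### 5.1. The matrix identities

Suppose that $b=(b_0,\dots,b_3)$ satisfies $H(b)\,(M_2,-M_1,M_0)^\top=0$, that is,
$$M_2b_{i-1}-M_1b_i+M_0b_{i+1}=0\qquad(i=1,2).\tag{10}$$
The sequence $a$ does so, because the $t^2M_i$ are the minors of $H(a)$. The two rows of $TH(b)$ have entries
$$\frac{7M_1b_i-8M_0b_{i+1}}{t}\quad(i=0,1,2),\qquad\frac{8M_2b_{i-1}-M_1b_i}{t}\quad(i=1,2,3).\tag{11}$$
These agree for $i=1,2$, by (10). So $TH(b)=H(\tilde b)$ for a sequence $\tilde b$, which again satisfies (10). This defines $N$ and $X$.

All seventeen elements lie in $L_5$ and are homogeneous:

| | $t$ | $a_i$ | $M_i$ | $N_i$ | $X_i$ | $Z$ |
|---|---|---|---|---|---|---|
| $e$ | $1$ | $1$ | $0$ | $0$ | $-1$ | $-1$ |
| $n$ | $0$ | $1$ | $2$ | $3$ | $5$ | $4$ |
| $w$ | $0$ | $i$ | $2+i$ | $3+i$ | $6+i$ | $6$ |
| weight $m$ | $1$ | $3+2i$ | $8+2i$ | $12+2i$ | $21+2i$ | $19$ |

We need three identities. The matrix $T$ has trace $6M_1/t$ and determinant $Z/t$, so Cayley–Hamilton gives
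$$tX_i-6M_1N_i+Za_i=0.\tag{12}$$
Taking minors in $H(X)=T^2H(a)$ gives
$$X_0X_2-X_1^2=Z^2M_0,\quad X_0X_3-X_1X_2=Z^2M_1,\quad X_1X_3-X_2^2=Z^2M_2.\tag{13}$$
The first formula in (11) gives
$$a_1N_0-a_0N_1=8tM_0^2,\qquad a_2N_1-a_1N_2=8tM_0M_2.\tag{14}$$

### 5.2. Reduction modulo $t$

Let $S$ be the algebra generated by the seventeen elements.

**Lemma 2.** We have $S\subset B_5\subset\mathbb C[t,a_0^{\pm1},a_1,M_0,N_0]$ and $\operatorname{ord}Z=0$. Moreover
$$a_i\equiv s^ia_0,\qquad 7M_1\equiv8sM_0,\qquad7M_2\equiv s^2M_0,\qquad N_i\equiv s^iN_0,\tag{15}$$
and $s,a_0,M_0,N_0$ are algebraically independent modulo $t$.

*Proof.* By (8), $M_0=M/45$ is a polynomial of order zero. Applying $\partial$ to $t^2M_0=a_0a_2-a_1^2$ gives
$$7M_1=\partial M_0=tM_0'+8sM_0.\tag{16}$$
So $M_1$ is a polynomial. Then $a_0M_2=a_1M_1-a_2M_0$ shows that $\operatorname{ord}M_2\ge0$ and $7M_2\equiv s^2M_0$. Therefore
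$$tT\equiv\frac{8M_0}{7}\begin{pmatrix}7\\s\end{pmatrix}\begin{pmatrix}s&-1\end{pmatrix}.$$
This matrix has rank one, so $\operatorname{ord}Z\ge0$. It kills $H(b)$ modulo $t$ whenever the $b_i$ are polynomials with $b_{i+1}\equiv sb_i$. By (5), the $N_i$ are therefore polynomials.

By (14), $N_1\equiv sN_0$ and $N_2\equiv sN_1$. Then (10) gives $N_3\equiv(\frac87-\frac17)s^3N_0=s^3N_0$. So the $X_i$ are polynomials too. This proves (15) and, by Lemma 1, $S\subset B_5$.

From (4), (11) and (16) we get $N_0=WM_0'-\frac83W'M_0$. The coefficient of $x^{(5)}$ in $N_0$ is thus $-W^2y'/15$. Modulo $t$, the polynomials $s,a_0,M_0,N_0$ successively involve the new variables $x'',y',x^{(4)},x^{(5)}$, so they are algebraically independent. In particular (12) gives $Za_0\equiv6M_1N_0\not\equiv0$, so $\operatorname{ord}Z=0$.

Finally, the equations
$$a_0a_2=a_1^2+t^2M_0,\qquad7a_0M_1=tN_0+8a_1M_0,\qquad a_0a_3=a_1a_2+t^2M_1$$
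show that $L_5\subset\mathbb C[t^{\pm1},a_0^{\pm1},a_1,M_0,N_0]$. By the independence just proved, the order of an element of this ring is the least exponent of $t$ in its expression. Lemma 1 gives the remaining inclusion. ∎

### 5.3. Descent when $e\ge0$

**Lemma 3.** Let $F\in B_5$ be homogeneous with $e\ge0$. Then $F=a_3F_1$ or $F=P+tF_1$, with $P\in S$ and $F_1\in B_5$. All terms can be taken homogeneous of the same tridegree.

*Proof.* Suppose $w>2n$. Then every monomial of $F$ in $t^{\pm1},a_0,\dots,a_3$ contains $a_3$. Since $\operatorname{ord}a_3=0$, Lemma 1 gives $F/a_3\in B_5$.

Suppose $w\le2n$. By Lemma 2, $F$ is congruent to a linear combination of monomials
$$a_0^{e-r}a_1^rM_0^jN_0^l\equiv s^r\,a_0^eM_0^jN_0^l,\qquad r,j,l\ge0,\tag{17}$$
where $n=e+2j+3l$ and $w=r+2j+3l$. The inequalities $w\le2n$ and $e\ge0$ give
$$r\le3e+2j+3l .$$
We can therefore choose $e$ factors among the $a_i$, $j$ factors among the $M_i$, and $l$ factors among the $N_i$, with indices adding up to $r$. Their product lies in $S$ and has the same tridegree as $F$. By (15), it is congruent to a nonzero constant times (17).

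So $F\equiv P$ for some $P\in S$ of the same tridegree. By Lemma 1, $(F-P)/t\in B_5$. ∎

### 5.4. The involution

**Lemma 4.** The substitution $\sigma(t)=Z$, $\sigma(a_i)=X_{3-i}$ permutes the seventeen elements as in Theorem B. It defines an involution of $B_5$ that sends tridegree $(e,n,w)$ to $(-e,\ 4e+n,\ 6e+3n-w)$.

*Proof.* Since $Z\neq0$, the substitution defines a homomorphism from $L_5$ to its fraction field. By (13), $\sigma(M_i)=M_{2-i}$. Hence $\sigma$ fixes $tZ=64M_0M_2-7M_1^2$, and so $\sigma(Z)=t$.

Let $C^\dagger$ denote the matrix $C$ with the order of its rows and of its columns reversed, so that $(CD)^\dagger=C^\dagger D^\dagger$. Then
$$\sigma H(a)=H(X)^\dagger,\qquad\sigma(T)=\frac1Z\begin{pmatrix}7M_1&-8M_2\\8M_0&-M_1\end{pmatrix}=(T^{-1})^\dagger .$$
It follows that $\sigma H(N)=H(N)^\dagger$ and $\sigma H(X)=H(a)^\dagger$. Thus $\sigma$ is an involution of $S$, and hence of its fraction field. The formula for tridegrees is checked on $t$ and the $a_i$.

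It remains to show $\sigma(B_5)\subset B_5$. We first claim that $Z$ and $X_3$ are coprime in the factorial ring $L_5$. Suppose a prime $\pi$ divides both.

* By (13), $\pi$ divides $X_2$, and then $X_1$.
* By (12), it divides $M_1N_1$ and $M_1N_2$. By (14), it then divides $M_1M_0M_2$.
* It also divides $64M_0M_2-7M_1^2$, so it divides both $M_1$ and $M_0M_2$.

This is impossible, since the three quadrics $t^2M_i$ in the $a_j$ are irreducible and pairwise non-proportional.

Now let $F\in B_5$. Lemmas 1 and 2 give $F\in S[1/t]\cap S[1/a_0]$. Hence
$$\sigma F\in S[1/Z]\cap S[1/X_3].$$
Coprimality gives $\sigma F\in L_5$, and $\operatorname{ord}Z=0$ gives $\operatorname{ord}\sigma F\ge0$. So $\sigma F\in B_5$ by Lemma 1. ∎

### 5.5. Proof of Theorem B

*Generation.* We show that every homogeneous $F\in B_5$ lies in $S$, by induction on the weight. If $e\ge0$, Lemma 3 reduces this to an element of smaller weight. If $e<0$, apply Lemma 3 to $\sigma F$ and then apply $\sigma$ again. This gives
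$$F=X_0\,\sigma F_1\qquad\text{or}\qquad F=\sigma P+Z\,\sigma F_1 .$$
Here $\sigma P\in S$, and $\sigma F_1\in B_5$ has smaller weight than $F$. Hence $B_5=S$.

By §2, the seventeen irreducible modules generate $E_5$. By (7) and the table, $l_1-l_2$ equals $1$ for $t$ and $Z$, and equals $i$ for $a_i,M_i,N_i,X_i$. The dimensions therefore add up to $2+2+10+6+10+10=40$.

*Minimality.* Consider the degree
$$g=2e+n=4l_1+5l_2-2m .$$
It equals $2$ on $t,M_i,Z$ and $3$ on $a_i,N_i,X_i$. Replacing an $x$ by a $y$ raises $g$ by one, so $g\ge2$ on all 40 generators.

Let $I\subset E_5$ be the ideal of elements of positive weight. Then $I^2$ lies in degrees $g\ge4$, so none of the seventeen elements lies in $I^2$. Their tridegrees are distinct, so they are linearly independent highest weight vectors in $I/I^2$. Hence $\dim I/I^2=40$, and both generating sets are minimal. ∎

### 5.6. Schur multiplicities

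Put $r=l_1-l_2$, and let $\mu(g,e,r)$ be the dimension of the corresponding homogeneous piece of $B_5$. This is the multiplicity of $\Gamma^{(l_1,l_2)}$ in $E_{5,m}$, where $l_2=g-2e$, $l_1=l_2+r$ and $m=2(l_1+l_2)-e$.

**Corollary.** We have $\mu(g,e,r)=0$ unless $0\le r\le g$. In that range $\mu$ is determined by
$$\mu(g,e,r)=\mu(g,-e,g-r),$$
$$\mu(g,e,r)=\mu(g-2,e-1,r-1)+\#\{(j,l)\in\mathbb Z_{\ge0}^2:2j+3l=g-3e\}\qquad(e\ge0).$$

*Proof.* The inequalities $0\le r\le g$ hold for the generators. The first formula is Lemma 4.

For the second, reduce the homogeneous piece modulo $t$. The kernel consists of the elements of $tB_5$ and gives the first term. The image lies in the span of the monomials (17) with $3e+2j+3l=g$. These are linearly independent by Lemma 2. They all occur, by the proof of Lemma 3, because $r\le g$. ∎

### 5.7. Comparison with [M1]

The definitions in [M1, §7] match ours up to nonzero constants:

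| here | in [M1] |
|---|---|
| $t$ | $f_1'$ |
| $a_0,a_1,a_2,a_3$ | $\Lambda^3,\Lambda^5_1,\Lambda^7_{1,1},\Lambda^9_{1,1,1}$ |
| $M_0,M_1,M_2$ | $M^8,M^{10}_1,K^{12}_{1,1}$ |
| $N_0,N_1,N_2$ | $N^{12},H^{14}_1,F^{16}_{1,1}$ |
| $N_3,Z,X_0,X_1,X_2$ | $X^{18},X^{19},X^{21},X^{23},X^{25}$ |

The first four rows are the eleven bracket bi-invariants. Theorem B thus contains the conclusion of [M1] that the five elements in the last row are also needed. It shows that exactly one more, $X_3$, completes the list, in agreement with [M2].

The provisional theorem displayed in [M1, §7] says that the eleven elements generate $B_5$, with fifteen defining relations. Merker himself explains there that the generation statement fails. The list of relations is also incomplete. Taking a minor in $H(N)=TH(a)$ gives the relation
$$N_0N_2-N_1^2=M_0\,(64M_0M_2-7M_1^2)$$
among the eleven. It contains a pure power of $N_1$, and none of the fifteen relations does, so it is not in their ideal. Theorem B is the corrected form of the generation statement.

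## References

[BK] G. Bérczi, F. Kirwan, *A geometric construction for invariant jet differentials*, arXiv:1012.1797.

[D] J.-P. Demailly, *Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials*, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 285–360.

[M1] J. Merker, *Jets de Demailly–Semple d'ordres 4 et 5 en dimension 2*, Int. J. Contemp. Math. Sciences 3 (2008), 861–933; arXiv:0710.2393.

[M2] J. Merker, *Application of computational invariant theory to Kobayashi hyperbolicity and to Green–Griffiths algebraic degeneracy*, J. Symbolic Comput. 45 (2010), 986–1074; arXiv:0808.3547.

[R] E. Rousseau, *Hyperbolicité des variétés complexes*, Cours Peccot, 2007; arXiv:0709.3882.
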